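\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Par}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\uL}{\underline{\mathscr{L}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tDD}{\widetilde{\mathbb{D}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
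\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\Smooth}{\mathbf{Smooth}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Vector-valued integration in closed categories\\ without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucyshyn-Wright proved that three axiomatic notions of vector-valued integral agree on separated linear spaces in a closed category. We remove the separation hypothesis for convergence spaces, for smooth spaces, and for rings of line type in Grothendieck toposes. In each case the algebras of the accessible distribution monad are precisely the distributionally complete linear spaces, and they form a symmetric monoidal closed reflective subcategory. In the presence of differentiation we prove that every algebra is separated. For convergence spaces we classify the algebras intrinsically and exhibit a nonzero one whose dual is zero. An example in the category of sets shows that the hypothesis cannot be removed in complete generality. We also find necessary and sufficient conditions for the comparison theorem and the Fubini theorem to hold for natural distributions, and we show that both fail for smooth spaces and in the Cahiers topos.
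\end{abstract}

\section{Introduction}

This paper asks which linear spaces in a closed category support integration against distributions, when no supply of linear functionals is assumed. We work in the framework of Lucyshyn-Wright \cite{LW}, which builds on ideas of Lawvere and Kock \cite{Kock83,Kock12}. A commutative ring $R$ in a suitable cartesian closed category $\X$ determines a category $\sL$ of \textit{linear spaces} and two monads on $\X$. The \textit{natural distribution monad} $\DD$ sends $X$ to the dual $[X,R]^*$ of the space of scalar maps. Its submonad $\tDD$ of \textit{accessible distributions} sends $X$ to a completion of the free linear space on $X$. The leading examples are the category $\Conv$ of convergence spaces, where $\tDD \cong \DD$ and distributions are compactly supported measures, and the category $\Smooth$ of Fr\"olicher's smooth spaces.

\subsection{Three notions of vector integral}

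A linear space $E$ may support an integral in three senses. It is \textit{Pettis} if it embeds in $E^{**}$ and all weak integrals lie in $E$. It is \textit{distributionally complete} if maps $X \to E$ correspond to linear maps $\tD X \to E$. Finally, it may underlie a \textit{$\tDD$-algebra}. The comparison theorem \cite[8.10.2, 8.10.23]{LW} states that these conditions are equivalent when $E$ is \textit{separated}, meaning that $E \to E^{**}$ is an embedding, and that the separated spaces satisfying them form a symmetric monoidal closed reflective subcategory of $\sL$.

Separation is part of the definition of a Pettis space, but it plays no role in the other two notions, and \cite{LW} leaves their relation undetermined without it. The subsequent work known to us does not settle this. In \cite{LW17} the construction of $\DD$ is generalized, while Peterseim \cite{Pet} obtains a monadic vector integral over compactly generated spaces by working with linear spaces that are paired with their duals.

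\subsection{Removing the separation hypothesis}

\begin{MainThm}\label{thm:A}
Suppose given cartesian data $(\X,R)$ as in \textnormal{\ref{par:data}}, satisfying one of the following conditions.
\begin{enumerate}
\item[\textnormal{(a)}] The data have dense Dirac spans \textnormal{(\ref{def:dense})}. This holds for $\Conv$.
\item[\textnormal{(b)}] $R$ has an accessible derivation \textnormal{(\ref{def:der})}. This holds for $\Smooth$ and for every ring of line type in a Grothendieck topos.
\end{enumerate}
Then:
\begin{enumerate}
\item The forgetful functor is an isomorphism from the category of \emph{all} $\tDD$-algebras onto the full subcategory of $\sL$ consisting of \emph{all} $\tDD$-distributionally complete spaces.
\item This subcategory is reflective in $\sL$ and is symmetric monoidal closed.
\item In case \textnormal{(b)}, every $\tDD$-algebra is separated, and indeed functionally complete.
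\end{enumerate}
\end{MainThm}

Cases (a) and (b) are proved in Sections \ref{sec:dense} and \ref{sec:der}. Thus, in both leading examples and in the setting of synthetic differential geometry, a linear space carries at most one integral, and every linear map preserves integrals. It is natural to hope that statement 1 holds with no hypothesis at all. In Section \ref{sec:counter} we disprove this, already for $\X = \Set$. We have not been able to decide whether statement 2 holds with no hypothesis.

\subsection{Convergence vector spaces}

For $\Conv$ the algebras can be described without reference to distributions or to linear functionals.

\begin{MainThm}\label{thm:B}
A real or complex convergence vector space underlies a $\DD$-algebra if and only if it is $c$-embedded and locally convex and each of its compact subsets lies in a compact absolutely convex set. There is a nonzero such space on which every continuous linear functional vanishes.
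\end{MainThm}

Hence Theorem \ref{thm:A} reaches strictly more spaces than the comparison theorem of \cite{LW}, including spaces in which no Pettis-type integral can be defined. The closest earlier classification is \'Swirszcz's theorem that the algebras of the Radon probability monad on compact Hausdorff spaces are the compact convex subsets of locally convex spaces \cite{Swi}. In contrast with that theorem, our algebras need not admit an injective continuous linear map into a Hausdorff locally convex topological vector space.

\subsection{Natural distributions}

In the full generality of \cite{LW}, we extend the comparison theorem from $\tDD$ to an arbitrary abstract distribution monad $\MM$: it holds for $\MM$ if and only if $R$ is $\MM$-distributionally complete (\ref{thm:general}). The Fubini theorem of \cite[7.6.2]{LW} and \cite{LW12} asserts that $\DD$ is commutative when the spaces $[X,R]$ are reflexive. For cartesian data we replace reflexivity by a strictly weaker condition that is also necessary (\ref{thm:fubini}, \ref{exa:weaker}). Lastly, we show that in $\Smooth$ and in the Cahiers topos $\DD$ is not commutative and only the zero space is $\DD$-distributionally complete (\ref{thm:kock}). For that topos, this answers Kock's reflectivity question \cite{Kock83} in the form recorded in \cite[Ch.~8]{LW}.

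\section{Preliminaries}

We collect here the definitions and results of \cite{LW} on which we rely.

\begin{Par}\label{par:data}
By \textit{general data} we mean the data of \cite[8.3.1]{LW}: a symmetric monoidal closed category $\X$ with finite limits and all intersections of strong monomorphisms, and a commutative monad $\LL$ on $\X$ having tensor products of algebras. The category $\sL$ of $\LL$-algebras is symmetric monoidal closed, with unit object $R$. We write $FX$ for the free linear space on $X$, $\uL(-,-)$ for the internal hom of $\sL$, and $[X,E] = \uL(FX,E)$. The symbols $\X(-,-)$ and $\sL(-,-)$ denote hom-objects in $\X$.

We speak of \textit{cartesian data} when moreover $\X$ is cartesian closed, countably complete and countably cocomplete, and $\sL$ is the category of modules over a commutative ring $R$ in $\X$. We then write equations using variables, which stand for generalized elements.
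\end{Par}

\begin{Par}\label{par:fc}
Put $E^* = \uL(E,R)$, and let $\partial_E:E \to E^{**}$ be the canonical map. We call $E$ \textit{separated} if $\partial_E$ is a strong monomorphism, and \textit{reflexive} if $\partial_E$ is invertible. We call $E$ \textit{functionally complete} if $\uL(h,E)$ is invertible for every linear map $h$ such that $h^*$ is invertible. Duals are functionally complete, as are retracts of functionally complete spaces. The functionally complete spaces are separated and form a symmetric monoidal closed reflective subcategory of $\sL$ \cite[\S 7.4]{LW}.

We have $DX = [X,R]^* = (FX)^{**}$, and $\tD X$ is the reflection of $FX$ into this subcategory. There is a monad morphism $\tDD \to \DD$ whose components are linear embeddings. It is invertible for $\Conv$ with $R = \RR$ or $\mathbb{C}$ \cite[7.5.9]{LW}.
\end{Par}

\begin{Par}\label{par:adm}
Let $\MM = (M,\delta,\kappa)$ be an \textit{abstract distribution monad} \cite[8.4.1]{LW}, such as $\DD$ or $\tDD$. It is an $\X$-enriched monad equipped with a morphism $\Delta:\LL \to \MM$ and a compatible morphism $\xi$ into the double-dualization monad. The morphism $\Delta$ induces a forgetful $\X$-functor $U:\X^\MM \to \sL$, so that each $MX$ is a linear space and all structure maps and homomorphisms of $\MM$-algebras are linear. The maps $\xi_E:ME \to E^{**}$ are linear, and $\xi_E \cdot \delta_E = \partial_E$. For $\MM = \DD$, the map $\xi_E$ restricts a distribution along $E^* \to [E,R]$.

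A linear space $E$ is \textit{$\MM$-Pettis} if it is separated and $\xi_E = \partial_E \cdot a$ for some $a:ME \to E$. It is \textit{$\MM$-distributionally complete} if for every $X$ the restriction morphism along $\delta_X$,
$$r_{X,E}:\sL(MX,E) \longrightarrow \X(X,E)\;,$$
is invertible; equivalently, if each $\uL(\Delta_X,E)$ is invertible. Within proofs we say simply \textit{complete}. These spaces form a full subcategory $\sL_\Delta$ of $\sL$. We use three facts.
\begin{enumerate}
\item If $E$ is $\MM$-Pettis, then $(E,a)$ is an $\MM$-algebra with underlying linear space $E$ \cite[8.8.3, 8.8.8]{LW}.
\item If $E \in \sL_\Delta$, then $\delta_E$ has a unique linear retraction $b_E$, and $E \mapsto (E,b_E)$ is a fully faithful $\X$-functor $B:\sL_\Delta \to \X^\MM$ such that $UB$ is the inclusion \cite[8.9.7--8.9.9]{LW}.
\item Functionally complete spaces are $\tDD$-distributionally complete \cite[8.9.4]{LW}.
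\end{enumerate}
\end{Par}

\begin{Par}\label{par:day}
Being defined by enriched orthogonality, $\sL_\Delta$ is closed under limits and contains $\uL(V,E)$ whenever it contains $E$. By Day's reflection theorem \cite{Day}, \cite[5.6.5]{LW}, a reflective subcategory with the latter property is symmetric monoidal closed, and its reflection is symmetric monoidal.
\end{Par}

\section{The comparison theorem for an arbitrary distribution monad}

Throughout this section we fix general data and an abstract distribution monad $\MM$. The following lemma reduces distributional completeness of an algebra to a uniqueness statement.

\begin{Lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Suppose that $\delta_E$ has a linear retraction $a$, as it does when $E$ underlies an $\MM$-algebra. Then each $r_{X,E}$ is a split epimorphism. Hence $E \in \sL_\Delta$ if each $r_{X,E}$ is mono, and in particular if $E$ admits a linear monomorphism into an object of $\sL_\Delta$.
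\item If $U$ takes its values in $\sL_\Delta$, then $U:\X^\MM \to \sL_\Delta$ is an isomorphism of $\X$-categories.
\end{enumerate}
\end{Lem}
\begin{proof}
1. The composite
\begin{equation}\label{eq:section}
\X(X,E) \xrightarrow{\;M\;} \sL(MX,ME) \xrightarrow{\;\sL(MX,a)\;} \sL(MX,E)
\end{equation}
is a section of $r_{X,E}$, since $\delta$ is $\X$-natural and $a \cdot \delta_E = 1$. If $m:E \to E'$ is a linear monomorphism with $E'$ complete, then $\X(X,m) \cdot r_{X,E} = r_{X,E'} \cdot \sL(MX,m)$ is mono, so $r_{X,E}$ is mono.

2. The structure map of an algebra with underlying linear space $E$ is a linear retraction of $\delta_E$, so it equals $b_E$. Thus the fully faithful $\X$-functor $B$ of \ref{par:adm} is bijective on objects, and $U$ is its inverse.
\end{proof}

\begin{Thm}\label{thm:general}
The following are equivalent:
\begin{enumerate}
\item $R$ is $\MM$-distributionally complete.
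\item The $\MM$-Pettis spaces are exactly the separated $\MM$-distributionally complete spaces.
\end{enumerate}
When they hold, these spaces form a symmetric monoidal closed reflective subcategory of $\sL$, and the structure map of every $\MM$-algebra with separated underlying linear space is a Pettis structure.
\end{Thm}
\begin{proof}
Since $R$ is reflexive it is $\MM$-Pettis, so 2 implies 1. Assume 1, and let $(E,a)$ be an algebra with $E$ separated. By \ref{par:day}, $E^{**}$ is complete, so $E$ is complete by \ref{lem:basic}. The linear maps $\xi_E$ and $\partial_E \cdot a$ from $ME$ to $E^{**}$ agree along $\delta_E$, hence are equal. So $E$ is both complete and Pettis. Pettis spaces and separated complete spaces all underlie such algebras (\ref{par:adm}), and 2 follows.

Condition 1 says that each $\Delta_X$ is inverted by dualization. By \cite[4.1.22]{LW}, the separated objects orthogonal to any class of such maps form an $\sL$-reflective subcategory, which is symmetric monoidal closed by \cite[5.6.4]{LW}.
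\end{proof}

\begin{Rem}\label{rem:general}
For $\MM = \tDD$ condition 1 always holds, and we recover the comparison theorem of \cite{LW}. For $\MM = \DD$ we have $\Delta_X = \partial_{FX}$, and $\partial_{FX}^*$ is a retraction of $\partial_{[X,R]}$. Thus $\uL(\Delta_X,R)$ is invertible if and only if $[X,R]$ is reflexive, and the comparison theorem holds for natural distributions precisely when every $[X,R]$ is reflexive.
\end{Rem}

\section{Dense Dirac spans}\label{sec:dense}

Although an algebra may have no nonzero linear functionals, its unit law provides it with enough \textit{nonlinear} scalar maps. We use these to prove case (a) of Theorem \ref{thm:A}.

\begin{Def}\label{def:dense}
Cartesian data \textit{have dense Dirac spans} if
\begin{enumerate}
\item the underlying-set functor of global points $\X \to \Set$ is topological, with small fibres; and
\item for each $X$, every map $\tD X \to R$, linear or not, that vanishes on the image of $\Delta_X:FX \to \tD X$ is zero.
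\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:dense}
Suppose that the data have dense Dirac spans, and let $\MM = \tDD$.
\begin{enumerate}
\item A linear space $E$ lies in $\sL_\Delta$ if and only if $\delta_E$ has a linear retraction.
\item $U:\X^{\tDD} \to \sL_\Delta$ is an isomorphism of $\X$-categories.
\item $\sL_\Delta$ is a symmetric monoidal closed reflective subcategory of $\sL$.
\end{enumerate}
\end{Thm}
\begin{proof}
1. Necessity is in \ref{par:adm}. If $\delta_E$ has a retraction, then $E \to \tD E \to DE$ is injective, so the maps $\varphi:E \to R$ separate the points of $E$. Let $k,k':\tD X \to E$ be linear maps that agree along $\delta_X$. They agree along $\Delta_X$, so $\varphi \cdot k - \varphi \cdot k'$ is zero for each $\varphi$, whence $k = k'$. Thus $r_{X,E}$ is injective on points and therefore mono, and \ref{lem:basic} applies.

2. This follows from 1 and \ref{lem:basic}.

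3. By \ref{par:day} and the general adjoint functor theorem, it suffices to find a solution set for each linear space $V$. Let $h:V \to E$ be linear with $E$ complete. Let $E'$ be the subspace of $E$ consisting of the points at which every map $E \to R$ vanishing on $h(V)$ vanishes. Note that a map $E \to E$ carrying $h(V)$ into $E'$ carries $E'$ into $E'$. Fix a scalar $c$. Applying this observation first to $v \mapsto cv + w$ with $w \in h(V)$, and then to $w \mapsto cv + w$ with $v \in E'$, we find that $E'$ is a linear subspace.

Let $\iota:E' \to E$ be the inclusion and put $k = b_E \cdot \tD\iota:\tD E' \to E$. The linear map $k \cdot \Delta_{E'}:FE' \to E$ extends $\iota$, so its image lies in $E'$. If $\varphi:E \to R$ vanishes on $h(V)$, then $\varphi \cdot k$ vanishes on the image of $\Delta_{E'}$ and so is zero. Hence $k$ takes its values in $E'$ and gives a linear retraction of $\delta_{E'}$. By 1, $E'$ is complete.

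For $v \in E'$, the value $\varphi(v)$ depends only on the function $\varphi \cdot h$, and these values determine $v$. Therefore $|E'| \leqslant |R|^{|R|^{|V|}}$. Since the fibres of $\X$ are small, there is up to isomorphism only a set of such spaces $E'$, and $h$ factors through one of them.
\end{proof}

\section{The algebras in convergence spaces}\label{sec:conv}

In this section $\X = \Conv$ and $R = \RR$ or $\mathbb{C}$, and we identify $\tDD$ with $\DD$. After verifying that Section \ref{sec:dense} applies, we prove Theorem \ref{thm:B}. As there may be no linear functionals with which to define barycentres, we construct them by estimating finite sums against partitions of unity.

\begin{Par}\label{par:cemb}
For a convergence space $X$, the words \textit{open} and \textit{closed}, and the closure $\overline{A}$, will refer to the initial topology $\tau$ of the continuous maps $X \to R$. Continuous maps of convergence spaces are $\tau$-continuous, and convergence implies $\tau$-convergence. A subset $K$ is \textit{compact} if each ultrafilter containing $K$ converges to a point of $K$. The space $X$ is \textit{$c$-embedded} if $\delta_X:X \to DX$ is an embedding. By \cite[\S 1.5]{BB}, this holds if and only if
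\begin{enumerate}
\item[(c1)] $\tau$ is Hausdorff;
\item[(c2)] if $\cF \to x$, then the filter $\overline{\cF}$ generated by the closures of the members of $\cF$ converges to $x$;
\item[(c3)] a filter converges to $x$ whenever every finer ultrafilter does.
\end{enumerate}
Call a filter \textit{compactoid} if every finer ultrafilter converges. By (c1) and (c3), in a $c$-embedded space a compactoid filter that $\tau$-converges to $x$ converges to $x$. In particular, compact subspaces are compact Hausdorff topological spaces.
\end{Par}

\begin{Par}\label{par:meas}
Let $X$ be $c$-embedded. Every $\mu \in DX$ is the image of a Radon measure on a compact subspace of $X$ \cite[3.5.21]{BB}. So $\mu$ has a compact support $\supp\mu$ and a total variation $\|\mu\| = \sup\{|\mu(f)| : |f| \leqslant 1\}$. For closed $A$, we have $\supp\mu \subseteq A$ if and only if $\mu$ annihilates $A^\perp = \{f : f|_A = 0\}$. Write $D_0X \subseteq DX$ for the span of the Dirac measures, and put
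$$A_\mu = \{\nu \in D_0X : \supp\nu \subseteq \supp\mu,\ \|\nu\| \leqslant \|\mu\|\}\;.$$
For a compact Hausdorff space $K$, continuous convergence on the unit ball of $DK$ is weak* convergence; this ball is compact, and its finitely supported elements are dense in it. Hence some ultrafilter containing $A_\mu$ converges to $\mu$ in $DX$.
\end{Par}

\begin{Prop}\label{prop:convdense}
$\Conv$ has dense Dirac spans.
\end{Prop}
\begin{proof}
For $c$-embedded $X$, the density condition follows from \ref{par:meas}. For arbitrary $X$, let $q:X \to X'$ be the corestriction of $\delta_X$ to its image. The subspace $X'$ of $DX$ is $c$-embedded, being a subspace of a space of scalar maps. The map $[q,R]$ is injective and has the continuous section $f \mapsto (\mu \mapsto \mu(f))$, so it is invertible. Thus $Dq$ is an isomorphism, and it carries the Dirac measures of $X$ onto those of $X'$.
\end{proof}

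\begin{Def}
Write $\Gamma A$ for the absolutely convex hull of a set $A$, and $\Gamma\cF$ for the filter generated by the hulls of the members of a filter $\cF$. A convergence vector space is \textit{locally convex} if $\cF \to 0$ implies $\Gamma\cF \to 0$. It has the \textit{convex compactness property} if each compact subset is contained in a compact absolutely convex subset.
\end{Def}

\begin{Lem}\label{lem:null}
Let $E$ be a $c$-embedded convergence vector space, and let $\Phi \to 0$ in $DE$. Let $\cS$ be the family of closed sets $S$ with $0 \in S$ and $\{\mu : \supp\mu \subseteq S\} \in \Phi$.
\begin{enumerate}
\item Some member of $\Phi$ is bounded in total variation.
\item $\cS$ is a base for a compactoid filter.
\item $K = \bigcap\cS$ is compact, and every open set containing $K$ contains a member of $\cS$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. The sets $\{f : |f| \leqslant \epsilon\}$ generate a filter converging to $0$ in $[E,R]$. So there are $P \in \Phi$ and $\epsilon > 0$ with $|\mu(f)| \leqslant 1$ whenever $\mu \in P$ and $|f| \leqslant \epsilon$.

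2. The family $\cS$ contains $E$ and is closed under finite intersections. Suppose that an ultrafilter $\cU \supseteq \cS$ does not converge, and let $\mathcal{A}$ be the family of closed sets not in $\cU$. Then $\mathcal{A}$ is closed under finite unions and contains $\{0\}$. If $\cF$ converges, then so does $\overline{\cF}$, whence $\overline{\cF} \not\subseteq \cU$; thus $\cF$ contains a member of $\mathcal{A}$. It follows that the sets $A^\perp$ $(A \in \mathcal{A})$ generate a filter converging to $0$ in $[E,R]$. So there are $P \in \Phi$ and $A \in \mathcal{A}$ with $|\mu(f)| \leqslant 1$ for all $\mu \in P$ and $f \in A^\perp$, and we may assume $0 \in A$. As $A^\perp$ is a linear subspace, each $\mu \in P$ annihilates it. Hence $A \in \cS \subseteq \cU$, a contradiction.

3. By 2, each ultrafilter containing $\cS$ converges, and its limit lies in $K$ because the members of $\cS$ are closed. So $K$ is compact. If an open set $O \supseteq K$ contained no member of $\cS$, some such ultrafilter would contain the closed set $E \setminus O$, and its limit would lie in $K \setminus O$.
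\end{proof}

The Dirac measures on a $c$-embedded convergence vector space $E$ are linearly independent, so we may define $\sigma:D_0E \to E$ by $\sigma(\sum c_k\delta_{y_k}) = \sum c_ky_k$.

\begin{Lem}\label{lem:cont}
Let $E$ be $c$-embedded and locally convex, with the convex compactness property. Let $W$ be a linear subspace of $DE$, and let $b:W \to E$ be a linear function. Suppose that for each $\mu \in W$ there is a filter $\cV$ containing $A_\mu$ with $\cV \to \mu$ and $\sigma\cV \to b(\mu)$. Then $b$ is continuous.
\end{Lem}
\begin{proof}
Let $\Phi \to 0$ in $DE$, with $W \in \Phi$. Take $\cS$ and $K$ as in \ref{lem:null}, a set $P_0 \in \Phi$ on which the total variation is at most $c > 0$, and a compact absolutely convex set $C \supseteq K$.

Let $\cF$ be the filter generated by the sets $(S - S) \cap N$, where $S \in \cS$ and $N$ is an open neighbourhood of $0$. An ultrafilter finer than $\cF$ is the image under subtraction of an ultrafilter on $E \times E$ containing every $S \times S$, and the latter converges by \ref{lem:null}. So $\cF$ is compactoid. It $\tau$-converges to $0$, so $\cF \to 0$, and then $\overline{\Gamma\cF} \to 0$ by local convexity and (c2). The filter generated by the sets $\epsilon C$ $(\epsilon > 0)$ also converges to $0$, by (c3), the compactness of $C$, and the continuity of scalar multiplication. It therefore suffices to find, for given $S$, $N$ and $\epsilon$, a set $P \in \Phi$ with
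\begin{equation}\label{eq:est}
b(P) \subseteq \epsilon C + c\,\overline{\Gamma((S - S) \cap N)}\;.
\end{equation}

Translations are $\tau$-homeomorphisms. So for each $x \in K$ there is a continuous $u_x:E \to [0,1]$ that equals $1$ at $x$ and vanishes outside $x + N$. Choose $x_1,\dots,x_n \in K$ such that the union $O$ of the open sets $\{u_{x_i} > 1/2\}$ contains $K$, and put $g_i = u_{x_i}/\max(1/2,\sum_j u_{x_j})$. Then $g_i \geqslant 0$ vanishes outside $x_i + N$, and $\sum_i g_i = 1$ on $O$. By \ref{lem:null} there is $S' \in \cS$ with $S' \subseteq S \cap O$. Since $\Phi$ converges to $0$ on each $g_i$,
$$P = \Big\{\mu \in P_0 \cap W : \supp\mu \subseteq S',\ \sum_i|\mu(g_i)| \leqslant \epsilon\Big\}$$
lies in $\Phi$.

Let $\mu \in P$, and let $\nu = \sum_k c_k\delta_{y_k} \in A_\mu$, written with distinct points $y_k \in S'$, so that $\sum_k|c_k| \leqslant c$. Then
$$\sigma(\nu) - \sum_i\nu(g_i)x_i \;=\; \sum_{i,k}c_k\,g_i(y_k)\,(y_k - x_i) \;\in\; c\,\Gamma((S - S) \cap N)\;,$$
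because $x_i \in K \subseteq S$ and $y_k - x_i \in N$ whenever $g_i(y_k) \neq 0$. Passing to the limit along $\cV$, we find that $b(\mu) - \sum_i\mu(g_i)x_i$ lies in the closure of this set. Since $\sum_i\mu(g_i)x_i \in \epsilon C$, we obtain \eqref{eq:est}.
\end{proof}

\begin{Thm}\label{thm:conv}
For a convergence vector space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ underlies a (necessarily unique) $\DD$-algebra.
\item $E$ is $\DD$-distributionally complete.
\item $E$ is $c$-embedded and locally convex and has the convex compactness property.
\end{enumerate}
\end{Thm}
\begin{proof}
By \ref{thm:dense} and \ref{prop:convdense}, each of 1 and 2 is equivalent to the existence of a continuous linear retraction $a$ of $\delta_E$.

Suppose that $a$ exists. Then $\delta_E$ is an embedding, so $E$ is $c$-embedded. The space $DE$ is locally convex, since $(\Gamma P)(G) \subseteq \Gamma(P(G))$ for all $P \subseteq DE$ and $G \subseteq [E,R]$. If $\cF \to 0$ in $E$, then $\delta\cF - \delta_0 \to 0$, so $\Gamma\cF = a(\Gamma(\delta\cF - \delta_0)) \to 0$. If $K \subseteq E$ is compact, then the image of the unit ball of $DK$ under $DK \to DE \to E$ is a compact absolutely convex set containing $K$. Thus 3 holds.

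Conversely, assume 3. Applying \ref{lem:cont} to $W = D_0E$ and $b = \sigma$, with $\cV$ the principal filter at $\mu$, we see that $\sigma$ is continuous on the subspace $D_0E$ of $DE$. Given $\mu \in DE$, choose an ultrafilter $\cV \to \mu$ containing $A_\mu$, and a compact absolutely convex set $C \supseteq \supp\mu$. The ultrafilter $\sigma\cV$ contains $\|\mu\|C$, so it has a unique limit, which we call $a(\mu)$.

If $\cV'$ is any filter that contains $D_0E$ and converges to $\mu$, then $\cV' - \cV \to 0$, so $\sigma\cV' - \sigma\cV \to 0$. Since $\sigma\cV'$ is finer than $(\sigma\cV' - \sigma\cV) + \sigma\cV$, it too converges to $a(\mu)$. It follows that $a:DE \to E$ is well defined and linear, and that it extends $\sigma$. A second application of \ref{lem:cont}, with $W = DE$, shows that $a$ is continuous.
\end{proof}

\begin{Cor}
\leavevmode
\begin{enumerate}
\item A convergence vector space is $\DD$-Pettis if and only if it is separated and has the convex compactness property.
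\item A Hausdorff topological vector space underlies a $\DD$-algebra if and only if it is locally convex and has the convex compactness property.
\end{enumerate}
\end{Cor}
\begin{proof}
The space $E^{**}$ is complete, hence $c$-embedded and locally convex, and these two properties pass to subspaces. So 1 follows from \ref{thm:conv} and \ref{thm:general}. For 2, note that a Hausdorff topological vector space is completely regular and so satisfies (c1)--(c3).
\end{proof}

The next result completes the proof of Theorem \ref{thm:B}. The idea of studying a space that is not locally convex through its convex bounded or compact subsets is classical; see Waelbroeck \cite{Wae}.

\begin{Thm}\label{thm:Lp}
For $0 < p < 1$, the vector space $L^p[0,1]$ carries a convergence structure making it a $\DD$-distributionally complete space $E$ with $E^* = 0$.
\end{Thm}
\begin{proof}
Give $L^p$ the complete metric determined by $\|x\| = \int|x|^p$, and let $Q \subseteq R^\NN$ be the product of closed unit discs. Each sequence $(x_n)$ with $\sum\|x_n\| < \infty$ defines a continuous map $T:Q \to L^p$, $t \mapsto \sum t_nx_n$, which preserves absolutely convex combinations. Let $\mathcal{C}$ be the family of images $T(Q)$. These sets are compact and absolutely convex, they cover $L^p$, and $\mathcal{C}$ is closed under sums and scalar multiples. Declare $\cF \to x$ in $E$ if $\cF$ converges to $x$ in the metric and contains a member of $\mathcal{C}$. Then $E$ is a convergence vector space in which the members of $\mathcal{C}$ are compact.

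A compactoid filter contains a member of $\mathcal{C}$, since otherwise some finer ultrafilter would contain all their complements. This gives (c3) and the convex compactness property. Since $\tau$ is finer than the metric topology and the members of $\mathcal{C}$ are closed in the metric, (c1) and (c2) hold.

For local convexity, let $\cF \to 0$ with $C = T(Q) \in \cF$, and let $N$ be an open metric neighbourhood of $0$. The set $Z = T^{-1}(0)$ is compact and absolutely convex. So there is an open absolutely convex neighbourhood $V$ of $0$ in $R^\NN$ with $(Z + V) \cap Q \subseteq T^{-1}(N)$. The set $T((Z + V) \cap Q)$ is absolutely convex and is contained in $C \cap N$. It lies in $\cF$, because it contains the complement in $C$ of the compact set $T(Q \setminus (Z + V))$, which omits $0$. Hence $\Gamma\cF \to 0$, and $E$ is complete by \ref{thm:conv}.

Finally, let $\varphi \in E^*$. If $\varphi$ were not continuous for the metric, we could choose $x_n$ with $\|x_n\| \leqslant 2^{-n}$ and $|\varphi(x_n)| \geqslant n$. Then $\varphi$ would be unbounded on a compact subset of $E$, which is impossible. So $\varphi$ is continuous for the metric, and it is zero by M.~M.~Day's theorem that $L^p[0,1]$ has trivial dual \cite{MMDay}.
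\end{proof}

By \cite[\S\S 8.6, 8.7]{LW}, the resulting $E$-valued integral is linear and satisfies the Fubini theorem, although no linear functional can detect its values.

\section{Derivations and automatic separation}\label{sec:der}

We now work with cartesian data and prove case (b) of Theorem \ref{thm:A}. The idea is to differentiate the Dirac map at the origin. For convenient vector spaces this device is familiar as the \textit{codereliction} of differential linear logic \cite{BET}. What must be shown here is that the derivative is an accessible distribution, and that it splits the structure map of an \textit{arbitrary} algebra.

\begin{Def}\label{def:der}
An \textit{accessible derivation} of $R$ is a global element $\theta$ of $\tD R$ such that $\theta(t \mapsto t) = 1$ and
\begin{equation}\label{eq:chain}
\theta(t \mapsto g(rt,st)) = r\,\theta(t \mapsto g(t,0)) + s\,\theta(t \mapsto g(0,t))
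\end{equation}
for variables $g \in [R \times R,R]$ and $r,s \in R$.
\end{Def}

\begin{Prop}\label{prop:der}
$R$ has an accessible derivation in each of the following cases.
\begin{enumerate}
\item The map $R \times [R,R] \to [R,R]$ given by $(c,u) \mapsto (t \mapsto c + t\,u(t))$ is invertible.
\item $R$ is of line type \textnormal{\cite{KockSDG}}; that is, for $T = \{t \in R : t^2 = 0\}$, the map $R \times R \to [T,R]$ given by $(c,u) \mapsto (t \mapsto c + tu)$ is invertible.
\end{enumerate}
\end{Prop}
\begin{proof}
1. Let $h:FR \to R \oplus FR$ be the linear map sending the generator $[t]$ to $(1,t[t])$. For any linear space $E$, the map $\uL(h,E):E \times [R,E] \to [R,E]$ is given by the formula in the statement. By hypothesis $h^*$ is invertible, so $\uL(h,\tD R)$ is invertible by \ref{par:fc}. Hence there is a map $t \mapsto \theta_t$ from $R$ to $\tD R$ with $\delta_t = \delta_0 + t\theta_t$. Put $\theta = \theta_0$. If $f(t) = f(0) + t\,u(t)$, then $u(t) = \theta_t(f)$ by uniqueness, so $\theta(f) = u(0)$. In particular $\theta(t \mapsto t) = 1$.

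Applying the hypothesis in each variable, write $g(x,y) = g(0,0) + x\,u(x) + y\,w(x,y)$. Then $g(rt,st) = g(0,0) + t\,(r\,u(rt) + s\,w(rt,st))$, so the left side of \eqref{eq:chain} is $r\,u(0) + s\,w(0,0)$. The cases $(r,s) = (1,0)$ and $(0,1)$ identify the two coefficients.

2. The same argument, applied to $h:FT \to R \oplus R$ with $h[t] = (1,t)$, yields $\theta \in \tD R$ with $\delta_t = \delta_0 + t\theta$ for $t \in T$. Thus $\theta(f)$ is the coefficient of $t$ in $f|_T$. On $T \times T$ we may write $g(x,y) = g(0,0) + xu + yw + xyz$. For $t \in T$ we get $g(rt,st) = g(0,0) + t(ru + sw)$, and \eqref{eq:chain} follows as before.
\end{proof}

\begin{Exa}
Case 1 holds for $R = \RR$ in $\Smooth$, and likewise in the category of diffeological spaces. Indeed, the inverse is given by $c = f(0)$ and $u(t) = \int_0^1 f'(st)\,ds$, and it carries smooth families of functions to smooth families.
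\end{Exa}

\begin{Lem}\label{lem:d}
Let $\theta$ be an accessible derivation and $E$ a linear space. For $v \in E$ let $\ell_v:R \to E$ be $t \mapsto tv$, and define $d:E \to \tD E$ by $d(v) = (\tD\ell_v)(\theta)$.
\begin{enumerate}
\item $d$ is linear.
\item If $(E,a)$ is a $\tDD$-algebra with underlying linear space $E$, then $a \cdot d = 1_E$.
\end{enumerate}
\end{Lem}
\begin{proof}
The map $d$ is a morphism of $\X$ because $\tD$ is an $\X$-functor.

1. It suffices to check linearity after composing with the linear embedding $\tD E \to DE$. There, $d(v)(f) = \theta(t \mapsto f(tv))$. Applying \eqref{eq:chain} to $g(x,y) = f(xv + yw)$ gives $d(rv + sw) = r\,d(v) + s\,d(w)$.

2. Since $R = F1$ is functionally complete, the free algebra $\tD 1$ has underlying linear space $R$. Its structure map is the unique linear retraction of $\delta_R$, namely $\mu \mapsto \mu(t \mapsto t)$. Take $X = 1$ in \eqref{eq:section}. The resulting morphism $E \to \sL(R,E)$ factors through the object of homomorphisms $\X^{\tDD}(\tD 1,E)$, since $a$ is an algebra structure. It is also a section of the isomorphism $\sL(R,E) \to E$, so it is $v \mapsto \ell_v$. Thus $\ell_v$ is a homomorphism, with $v$ a variable, and
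$$a(d(v)) = a((\tD\ell_v)(\theta)) = \ell_v(\theta(t \mapsto t)) = v\;.\qedhere$$
\end{proof}

\begin{Thm}\label{thm:der}
Suppose that $R$ has an accessible derivation. For a linear space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ underlies a $\tDD$-algebra.
\item $E$ is functionally complete.
\item $E$ is $\tDD$-distributionally complete.
\item $E$ is $\tDD$-Pettis.
\end{enumerate}
Moreover, $U$ is an isomorphism from $\X^{\tDD}$ onto the symmetric monoidal closed reflective subcategory of functionally complete spaces.
\end{Thm}
\begin{proof}
If 1 holds, then by \ref{lem:d} the space $E$ is a linear retract of the functionally complete space $\tD E$, so 2 holds. If 2 holds, then $E$ is separated and complete, so 3 holds, and 4 holds by \ref{thm:general}. Each of 3 and 4 implies 1, by \ref{par:adm}. The last statement follows from \ref{lem:basic} and \ref{par:fc}.
\end{proof}

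Together, \ref{thm:dense}, \ref{prop:convdense}, \ref{prop:der} and \ref{thm:der} prove Theorem \ref{thm:A}.

\section{An algebra that is not distributionally complete}\label{sec:counter}

We show that statement 1 of Theorem \ref{thm:A} does not follow from the axioms of \cite{LW}. The phenomenon is akin to the possible failure of fullness for the forgetful functor from contramodules to modules, studied by Positselski \cite{Pos}. In our case the infinitary operations cannot be prescribed through a topology, as they are determined by the abstract ring $R$.

\begin{Thm}\label{thm:counter}
Let $\X = \Set$, and let $R$ be the ring of integer sequences $(r_i)_{i \in \NN}$ whose terms all have the same parity. Then there is a $\tDD$-algebra whose underlying $R$-module is not $\tDD$-distributionally complete, and $U:\X^{\tDD} \to \sL$ is not full.
\end{Thm}
\begin{proof}
Let $\fm = 2\ZZ^\NN$, so that $R/\fm = \FF_2$. Let $p_n \in \fm$ have $n$-th term $2$ and all other terms $0$. Note that $p_nr = 0$ if and only if $r_n = 0$.

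First we show that $\FF_2$ is an algebra. Let $\mu \in DX$ and $f:X \to \fm$, and let $g(x) \in R$ be the constant sequence with value $f(x)_0/2$. Then $p_0(f - 2g) = 0$, so $p_0(\mu(f) - 2\mu(g)) = 0$. Thus $\mu(f)_0$ is even, and $\mu(f) \in \fm$. Congruence modulo $\fm$ is therefore respected by all the operations $\mu:R^X \to R$ of the $\tDD$-algebra $R$. So $\FF_2$ is a quotient algebra, with underlying module $R/\fm$.

Next, regard $F\NN$ as a submodule of $D\NN$, and define $\omega \in D\NN$ by $\omega(f)_n = 2f(n)_n$. We claim that $\omega \in \tD\NN$. Put $T = F\NN + R\omega$. The restriction map $T^* \to (F\NN)^* = R^\NN$ is surjective, since each $f \in R^\NN$ defines a functional on $D\NN$. It is also injective: we have $p_n\omega = 2p_n\delta_n \in F\NN$, so a functional $\varphi$ vanishing on $F\NN$ satisfies $p_n\varphi(\omega) = 0$ for every $n$. Hence linear maps from $F\NN$ to a functionally complete module extend uniquely to $T$. The extension $T \to \tD\NN$ of $\Delta_\NN$, followed by $\tD\NN \to D\NN$, must then be the inclusion. This proves the claim.

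Now suppose that $\omega = \nu_0 + \sum_{k=1}^l m_k\nu_k$, with $\nu_0 \in F\NN$, $m_k \in \fm$ and $\nu_k \in D\NN$. For $n$ outside the finite support of $\nu_0$, evaluate at the indicator function $\chi_n$ of $\{n\}$, take $i$-th terms, divide by $2$, and reduce modulo $2$. We obtain
$$\sum_{k=1}^l \alpha_{ik}\beta_{kn} = \begin{cases} 1 & \text{if } i = n,\\ 0 & \text{otherwise,}\end{cases}$$
where $\alpha_{ik}$ is the parity of $(m_k)_i/2$, and $\beta_{kn}$ is the common parity of the terms of $\nu_k(\chi_n)$. So an infinite identity matrix over $\FF_2$ has rank at most $l$, which is absurd.

Therefore $\tD\NN/(F\NN + \fm\tD\NN)$ is a nonzero $\FF_2$-vector space, and there is a nonzero $R$-linear map $h:\tD\NN \to \FF_2$ with $h \cdot \delta_\NN = 0$. Thus $\FF_2$ is not complete. The only homomorphism from the free algebra $\tD\NN$ that vanishes on the generators is zero, so $h$ is not a homomorphism.
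\end{proof}

\begin{Rem}
Reflectivity does survive here. Indeed, for $\X = \Set$, the subcategory $\sL_\Delta$ is reflective for every ring $R$ and every $\MM$. Given a linear map $V \to E$ with $E \in \sL_\Delta$, the image of the induced homomorphism $MV \to E$ is a subalgebra, and it lies in $\sL_\Delta$ by \ref{lem:basic}. These images provide a solution set. We do not know whether $\sL_\Delta$ is reflective for $\MM = \tDD$ and arbitrary data.
\end{Rem}

\section{The Fubini theorem for natural distributions}

In this last section we work with cartesian data and return to $\DD$. As computed in \cite[\S 7.6]{LW}, commutativity of $\DD$ amounts to the Fubini equation
\begin{equation}\label{eq:fub}
\nu(y \mapsto \mu(x \mapsto f(x,y))) = \mu(x \mapsto \nu(y \mapsto f(x,y)))
\end{equation}
for all objects $X,Y$ and variables $\mu \in DX$, $\nu \in DY$, $f \in [X \times Y,R]$.

\begin{Thm}\label{thm:fubini}
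\leavevmode
\begin{enumerate}
\item $\DD$ is commutative if and only if every $[X,R]$ is $\DD$-Pettis.
\item If $R$ has an accessible derivation, then the $\DD$-Pettis spaces are the reflexive spaces. In this case $\DD$ is commutative if and only if every $[X,R]$ is reflexive.
\end{enumerate}
\end{Thm}
\begin{proof}
1. Put $E = [X,R]$, so that $E^* = DX$. The map $\rho:E^{**} \to E$ given by $\rho(\Psi)(x) = \Psi(\delta_x)$ is a linear retraction of $\partial_E$. So $E$ is separated, and it is Pettis if and only if $\xi_E = \partial_E \cdot \rho \cdot \xi_E$. Evaluated at $\nu \in DE$ and $\mu \in DX$, this equation reads
$$\nu(g \mapsto \mu(g)) = \mu(x \mapsto \nu(g \mapsto g(x)))\;,$$
which is \eqref{eq:fub} for the evaluation map $X \times E \to R$. Conversely, the general case of \eqref{eq:fub} follows from this one on replacing $\nu \in DY$ by its image under $D\hat{f}$, where $\hat{f}:Y \to E$ is the transpose of $f$.

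2. Reflexive spaces are clearly Pettis. For any linear space $E$, \ref{lem:d} gives a linear map $[E,R] \to E^*$, $f \mapsto (v \mapsto d(v)(f))$. It is a retraction of $E^* \to [E,R]$, since $d(v)(\varphi) = \theta(t \mapsto t\varphi(v)) = \varphi(v)$ for linear $\varphi$. Dualizing, we see that $\xi_E:DE \to E^{**}$ is split epi. If $\xi_E$ factors through the monomorphism $\partial_E$, then $\partial_E$ is invertible.
\end{proof}

\begin{Exa}\label{exa:weaker}
In general, the condition in \ref{thm:fubini}.1 is strictly weaker than reflexivity. Let $\X$ be the category of sets of cardinality less than $\beth_{\omega_1}$. It is cartesian closed, countably complete and countably cocomplete, and its objects are smaller than any measurable cardinal. By \L o\'s's theorem \cite[Ch.~III]{EM}, we therefore have $\Hom(\ZZ^X,\ZZ) = \ZZ^{(X)}$ for each $X \in \X$. Take $R = \ZZ[\varepsilon]/(2\varepsilon,\varepsilon^2)$. Since $R^X = R \otimes \ZZ^X$,
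$$DX = \Hom(\ZZ^X,R) = \ZZ^{(X)} \oplus \varepsilon\Hom(\FF_2^X,\FF_2)\;.$$
Equation \eqref{eq:fub} holds if $\mu$ or $\nu$ is a finite combination of Dirac functionals. If both lie in the second summand, then both sides vanish, since such functionals take their values in $\varepsilon R$ and annihilate $\varepsilon R$-valued functions. So $\DD$ is commutative. On the other hand, $D\NN/F\NN$ is a nonzero module over $R/(2,\varepsilon) = \FF_2$, so it has a nonzero linear map to $\varepsilon R \subseteq R$. By \ref{rem:general}, $[\NN,R]$ is not reflexive.
\end{Exa}

\begin{Par}\label{par:con}
Let $\mathbf{Con}$ be the cartesian closed category of convenient vector spaces and smooth maps \cite{FK,KM}. It contains the Banach spaces, and for each of its objects $V$ the map $f \mapsto df(0)$ from $C^\infty(V,\RR)$ to the space of bounded linear functionals on $V$ is smooth and linear \cite[\S 3]{KM}. The category $\mathbf{Con}$ embeds in $\Smooth$ \cite{FK} and in the Cahiers topos \cite{Kock86,KR}. Both embeddings preserve finite products and exponentials and send the ring $\RR$ to $R$.
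\end{Par}

Kock remarks in \cite{Kock12} that $\DD$ is in general not commutative. The explicit example below transfers to distributions the inequality of the two Arens extensions \cite{Arens} of the pairing of $c_0$ with $\ell^1$.

\begin{Thm}\label{thm:kock}
Suppose that $R \neq 0$ and that there is a functor $\mathbf{Con} \to \X$ preserving finite products and exponentials and sending the ring $\RR$ to $R$. Then $\DD$ is not commutative, and every $\DD$-distributionally complete linear space is zero. This applies to $\Smooth$ and to the Cahiers topos.
\end{Thm}
\begin{proof}
Let $\Lambda$ be a bounded linear functional on $\ell^\infty$ that vanishes on $c_0$ and has $\Lambda(1,1,\dots) = 1$. Let $e_n$ denote the standard unit vectors. Define smooth linear functionals on $C^\infty(c_0,\RR)$ and $C^\infty(\ell^1,\RR)$, respectively, by
$$\mu(g) = \sum_n dg(0)(e_n)\;,\qquad \nu(g) = \Lambda\big((dg(0)(e_n))_n\big)\;.$$
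For $f(x,y) = \sum_n x_ny_n$ we have $\nu(y \mapsto f(x,y)) = \Lambda(x) = 0$ for all $x \in c_0$, whereas
$$\nu(y \mapsto \mu(x \mapsto f(x,y))) = \nu\Big(y \mapsto \sum_n y_n\Big) = 1\;.$$
The given functor preserves these equations, as well as the equations expressing the linearity of $\mu$ and $\nu$. So if $X$ and $Y$ are the images of $c_0$ and $\ell^1$, we obtain global elements $\mu \in DX$ and $\nu \in DY$ that violate \eqref{eq:fub}.

Define a linear map $\psi:DX \to R$ by $\psi(\mu') = \nu(y \mapsto \mu'(x \mapsto f(x,y)))$. Then $\psi \cdot \delta_X = 0$ and $\psi(\mu) = 1$. For any linear space $E$, the morphism $E \to \sL(DX,E)$ given by $v \mapsto \psi(-)v$ has zero composite with $r_{X,E}$. If $E$ is complete, this morphism is therefore zero, and evaluation at $\mu$ shows that $1_E = 0$.
\end{proof}

\begin{Rem}
The $\DD$-distributionally complete spaces are the modules having Kock's \textit{Waelbroeck property} with respect to all objects $X$. In the Cahiers topos they thus form a reflective subcategory, but a trivial one; we make no claim for an arbitrary ringed topos. By contrast, \ref{thm:der} shows that for accessible distributions the corresponding subcategory is reflective for every ring of line type in a Grothendieck topos, and that it contains all duals.
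\end{Rem}

\begin{thebibliography}{99}

\bibitem{Arens} R. Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{BB} R. Beattie and H.-P. Butzmann, \emph{Convergence structures and applications to functional analysis}, Kluwer, 2002.

\bibitem{BET} R. Blute, T. Ehrhard, and C. Tasson, \emph{A convenient differential category}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{53} (2012), 211--232.

\bibitem{Day} B. Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

\bibitem{MMDay} M. M. Day, \emph{The spaces $L^p$ with $0<p<1$}, Bull. Amer. Math. Soc. \textbf{46} (1940), 816--823.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost free modules}, revised ed., North-Holland, 2002.

\bibitem{FK} A. Fr\"olicher and A. Kriegl, \emph{Linear spaces and differentiation theory}, Wiley, 1988.

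\bibitem{Kock83} A. Kock, \emph{Some problems and results in synthetic functional analysis}, Category theoretic methods in geometry, Various Publ. Ser., vol.~35, Aarhus Univ., 1983.

\bibitem{Kock86} A. Kock, \emph{Convenient vector spaces embed into the Cahiers topos}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{27} (1986), 3--17.

\bibitem{KockSDG} A. Kock, \emph{Synthetic differential geometry}, second ed., Cambridge Univ. Press, 2006.

\bibitem{Kock12} A. Kock, \emph{Commutative monads as a theory of distributions}, Theory Appl. Categ. \textbf{26} (2012), 97--131.

\bibitem{KR} A. Kock and G. E. Reyes, \emph{Corrigendum and addenda to the paper ``Convenient vector spaces embed into the Cahiers topos''}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{28} (1987), 99--110.

\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

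\bibitem{LW12} R. B. B. Lucyshyn-Wright, \emph{A general Fubini theorem for the Riesz paradigm}, arXiv:1210.4542, 2012.

\bibitem{LW} R. B. B. Lucyshyn-Wright, \emph{Riesz-Schwartz extensive quantities and vector-valued integration in closed categories}, Ph.D. thesis, York University, 2013, arXiv:1307.8088.

\bibitem{LW17} R. B. B. Lucyshyn-Wright, \emph{Functional distribution monads in functional-analytic contexts}, arXiv:1701.08152, 2017.

\bibitem{Pet} B. Peterseim, \emph{On monadic vector-valued integration}, arXiv:2403.19681, 2024.

\bibitem{Pos} L. Positselski, \emph{Abelian right perpendicular subcategories in module categories}, arXiv:1705.04960, 2017.

\bibitem{Swi} T. \'Swirszcz, \emph{Monadic functors and convexity}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 39--42.

\bibitem{Wae} L. Waelbroeck, \emph{Topological vector spaces and algebras}, Lecture Notes in Math., vol.~230, Springer, 1971.

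\end{thebibliography}

\end{document}
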